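# Mass Correlators Without Subjets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy Weighted Observable Correlations (EWOCs) display the mass of a boosted resonance as a peak in an energy correlator. The existing mass EWOC needs subjets for collinear safety, and hadronization displaces its peak. We construct an infrared- and collinear-safe mass EWOC that acts directly on particles, assigning to each pair the mass implied by their two angles to the jet axis. For a narrow colour-singlet resonance of mass $M$ contained in the jet, we prove that its lineshape obeys $F(m)=F(M^2/m)$, to all orders and after hadronization. Neither radiation nor hadronization can therefore move the centre of the peak. This holds for scalars, for $Z$ bosons, and for $W$ bosons when either their mean helicity or the quark-mass splitting vanishes. We also prove, for arbitrary decay dynamics, that a finite jet radius $R$ affects the smoothed lineshape only at order $(M/p_TR)^4$. One version of the observable has no first-order underlying-event correction. Finally, we express the lineshape through the $e^+e^-$ energy correlator and extend the symmetry to three-prong decays.

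## 1 Introduction

At the LHC, heavy particles are often so boosted that their hadronic decay products form a single jet. Their masses can then be measured from jet substructure, as CMS has done for the $W$ boson [1]. Such measurements rely on a model of how hadronization and the underlying event (UE) displace the observed peak.

The Energy-Energy Correlator (EEC) [2] is an attractive starting point because of its theoretical simplicity [3]. For a boosted colour singlet it follows from the rest-frame correlator by a Lorentz transformation [4, 5], a strategy used earlier for 2-subjettiness [6]. Predictions now include polarization, NNLO corrections and N$^4$LL resummation [7]. However, the opening angle of a two-body decay depends on the decay angle as well as on $M/p_T$. The EEC peak is thus a smeared kinematic edge, whose position depends on the smearing.

Alipour-fard and Waalewijn obtained a much sharper peak by introducing EWOCs and correlating the invariant masses of pairs of subjets [8]. Their subjets are needed for collinear safety, and the subjet radius must be tuned to $M/p_T$. Momentum that hadronization carries across a subjet boundary shifts the peak.

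In this paper we introduce the **axis EWOC**, which needs no subjets. For massless particles at small angles, it assigns to a pair the mass

$$
\hat m_{ij}^2\simeq p_{T,\rm jet}^2\,\Delta R_i\,\Delta R_j , \tag{1.1}
$$

where $\Delta R_i$ is the distance from particle $i$ to the jet momentum. It improves on the mass EWOC in three ways:

- Its lineshape has an **exact inversion symmetry** about the resonance mass. The symmetry survives hadronization and hadron masses.
- Radiation leaving the jet enters only at **fourth order** in $1/\kappa$, where $\kappa\simeq p_TR/M$. The ungroomed jet mass is affected at second order.
- The UE acts at first order as a **single rescaling** of $m$, which can be cancelled in the definition of the observable.

| Effect on the peak | Mass EWOC | EEC | mMDT mass [9] | Axis EWOC |
|---|---|---|---|---|
| Hadronization | $-144$ MeV | $-1150$ MeV | $18$ MeV | zero if contained, otherwise $O(\kappa^{-4})$ |
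| UE | $271$ MeV | $700$ MeV | $298$ MeV | zero at first order |
| Correlating only charged particles | rescaled by about $2/3$ | small | not given | zero if contained |

**Table 1.** The first three observables are quoted from the Pythia study of $W$ jets in ref. [8], which uses no UE subtraction. The last column is analytic, assumes the conditions of sec. 2.3, and includes the subtraction of sec. 3.3. We have performed no simulation.

The closest earlier work is by Jobilal, Kang and Padilla [10]. They note that the mean rapidity of a back-to-back pair equals that of the boson, and then integrate over it to study acoplanarity. We measure this variable instead. The same kinematics underlies the leptonic variable $\phi^*_\eta$ [11], and correlators measured about the boson direction were used for polarimetry in ref. [12]. Locating a mass through a logarithmic symmetry is the idea behind refs. [13, 14], where the symmetry concerns the energy of a daughter of a two-body decay. Our symmetry holds at any multiplicity.

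In sec. 2 we define the observable and prove the symmetry. In sec. 3 we treat the jet radius and the UE, and compute the lineshape. We discuss limitations in sec. 4.

## 2 EWOCs Without Subjets

### 2.1 A Review of the Mass EWOC

An EWOC is a distribution of the form [8]

$$
\frac{d\Sigma_{\mathcal O}}{d\chi}=\Big\langle\sum_{i,j}x_ix_j\,\delta(\chi-\mathcal O_{ij})\Big\rangle , \tag{2.1}
$$

where $x_i$ are momentum fractions and the average runs over jets. The choice $\mathcal O_{ij}^2=(p_i+p_j)^2$ changes under a collinear splitting, so ref. [8] sums over subjets of radius $r_{\rm sub}\sim M/p_T$.

A larger boost does not remove the resulting hadronization shift. At small angles, a boost preserves momentum fractions and rescales all angles, including the tuned $r_{\rm sub}$, by a common factor. The shift therefore tends to a constant at large $p_T$. The same argument applies to the EEC and the mMDT mass.

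Collinear safety prevents a particle-level $\mathcal O_{ij}$ from depending on the energies of $i$ and $j$. It does allow a dependence on the momentum of the whole jet, and we use this freedom.

### 2.2 Introducing the Axis EWOC

Let $p^\pm=E\pm\hat n\cdot\vec p$, where $\hat n$ is a direction along or near the jet. Given a reference momentum $P$, for now the total jet momentum, define

$$
x_i=\frac{p_i^+}{P^+},\qquad \mathbf k_i=\mathbf p_{\perp i}-x_i\mathbf P_\perp,\qquad m_{\perp i}=\sqrt{\mathbf k_i^2+m_i^2},\qquad \mu_i=\frac{m_{\perp i}}{x_i}. \tag{2.2}
$$

These light-front variables [15] are invariant under boosts along $\hat n$ and under the transverse boosts $\mathbf p_\perp\to\mathbf p_\perp+p^+\mathbf v$. They do not involve $P^-$, so **the jet mass is not an input**. If $\hat n$ is the jet direction, a massless particle has $\mu_i=P^+\tan(\theta_i/2)\simeq p_T\Delta R_i$.

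Our pairwise observable is

$$
\hat m_{ij}^2=\mu_i\mu_j . \tag{2.3}
$$

For a jet of two massless particles, $\hat m_{12}^2=\mathbf k_1^2/(x_1x_2)$. This is exactly their squared invariant mass, at every boost and decay angle.

We also allow a bounded weight $g_{ij}=g(D_{ij},c_{ij})$, even in $D_{ij}$, where

$$
D_{ij}=\ln\frac{\mu_i}{\mu_j},\qquad c_{ij}=\frac{\mathbf k_i\cdot\mathbf k_j}{m_{\perp i}m_{\perp j}} . \tag{2.4}
$$

For massless particles, $c_{ij}$ is the cosine of their azimuthal separation about the axis. The axis EWOC is eq. (2.1), summed over particles, with observable $\hat m_{ij}$ and weight $x_ix_jg_{ij}$. We define its **lineshape** by

$$
F(m)\equiv m^2\frac{d\Sigma}{d\ln m^2}
=\Big\langle\sum_{i,j}m_{\perp i}\,m_{\perp j}\,g_{ij}\,\delta\big(\ln m^2-\ln\mu_i\mu_j\big)\Big\rangle . \tag{2.5}
$$

The sum includes $i=j$.

This observable is infrared and collinear safe. A collinear splitting of a massless particle preserves $P$. Both daughters inherit the parent's $\mu_i$ and azimuth, and their weights $m_{\perp}$ add up to the parent's. A soft particle has vanishing weight and changes $P$ continuously.

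### 2.3 Inversion Symmetry and Non-Perturbative Effects

Consider a resonance of mass $M$ and spin $J$ that decays and hadronizes independently of the rest of the event. Suppose that the jet consists of its decay products and that the event selection depends only on the production kinematics. Let $\rho_\lambda$ be the population of the state with spin projection $\lambda$ along $\hat n$, in the rest frame reached by the boosts above.

Our main result is that

$$
\boxed{F(m)=F(M^2/m)} \tag{2.6}
$$

whenever **either** of the following holds:

- **(a)** The populations satisfy $\rho_\lambda=\rho_{-\lambda}$.
- **(b)** For each spin state, the rest-frame distribution of final-state momenta and masses is invariant under reversing all three-momenta.

Moreover, $F$ depends on the production process and on $p_T$ only through the $\rho_\lambda$.

To prove this, evaluate the invariants (2.2) in the rest frame. There $P^+=M$ and $p_i^+=m_{\perp i}e^{y_i}$, with $y_i$ the rapidity along $\hat n$. Hence $\mu_i=Me^{-y_i}$ for any particle mass, and

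$$
F=\Big\langle\sum_{i,j}m_{\perp i}m_{\perp j}\,g(y_i-y_j,c_{ij})\,\delta(Y-y_i-y_j)\Big\rangle,\qquad Y\equiv\ln\frac{M^2}{m^2}. \tag{2.7}
$$

The boost has dropped out. The measurement is invariant under rotations about $\hat n$, so off-diagonal elements of the spin density matrix do not contribute, and $F=\sum_\lambda\rho_\lambda F_\lambda(Y)$.

A rotation by $\pi$ about a transverse axis sends $\lambda\to-\lambda$ and $y_i\to-y_i$, while preserving $m_{\perp i}$ and $g_{ij}$. Thus

$$
F_\lambda(Y)=F_{-\lambda}(-Y), \tag{2.8}
$$

which proves case (a). Reversing all three-momenta also flips every $y_i$ and preserves the weights. In case (b), each $F_\lambda$ is therefore even by itself. This completes the proof.

The argument applies equally to partons and hadrons. Radiation and hadronization change the height and width of the peak, but leave its centre at $M$. The sum may also be restricted to charged particles, provided $P$ remains the full momentum. In case (b), this requires the symmetry to map charged particles to charged particles.

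The conditions cover the electroweak bosons as follows.

- **Scalars, unpolarized resonances and longitudinal vector bosons** satisfy (a).
- **A $Z$ boson of any polarization** satisfies (b), neglecting CP violation. CP maps the $Z$ to itself, preserves its spin, reverses momenta, and preserves particle masses. It also preserves the set of charged particles.
- **A $W$ boson of any polarization** satisfies (b) in QCD when the two quarks have equal masses. CP combined with $q\leftrightarrow q'$ leaves the spatial current $\bar q\gamma^i(1-\gamma_5)q'$ invariant. This is the cancellation of vector–axial interference discussed in ref. [10]. The flavour exchange alters hadron charges, so a charged-particle measurement needs (a).

For physical quark masses, CP still gives $F^{W^+}_\lambda(Y)=F^{W^-}_\lambda(-Y)$. Combining this with eq. (2.8),

$$
F(Y)-F(-Y)=\langle Q\lambda\rangle\,\big[F_{+1}^{W^+}(Y)-F_{+1}^{W^+}(-Y)\big], \tag{2.9}
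$$

where $Q=\pm1$ is the boson charge. An asymmetry thus requires both flavour breaking and a nonzero charge-signed mean helicity.

### 2.4 Three-Prong Decays

Ref. [8] proposed a three-point mass EWOC as future work. It too can be built without subjets.

Let $\mathbf w_a=\mathbf k_a/x_a$, and consider three particles whose $\mathbf w_a$ form a triangle enclosing the origin. There are unique $b_a>0$ with $\sum_a b_a=1$ and $\sum_a b_a\mathbf w_a=0$. Define

$$
\hat m_{ijl}^2=\sum_{a=i,j,l}b_a\mu_a^2,\qquad
F_3(m)=\Big\langle\sum_{i,j,l}m_{\perp i}m_{\perp j}m_{\perp l}\;g_3\;\delta\big(\ln m^2-\ln\hat m_{ijl}^2\big)\Big\rangle . \tag{2.10}
$$

Here $g_3$ is a continuous symmetric function of the three azimuthal gaps. It vanishes if any gap exceeds a fixed angle smaller than $\pi$, which excludes degenerate triangles. For massless particles and fixed $P$, $\hat m_{ijl}$ depends only on directions, so $F_3$ is infrared and collinear safe.

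In a three-body decay, momentum conservation gives $b_a=x_a$. Then $\hat m^2=\sum_a m_{\perp a}^2/x_a=M^2$ exactly.

In a general final state, both transformations of sec. 2.3 send $\mu_a\to M^2/\mu_a$. They also send $\mathbf w_a\to M^2\mathbf w_a/\mu_a^2$, up to a common orthogonal map. The new coefficients are $b_a\mu_a^2/\hat m^2$, and hence $\hat m^2\to M^4/\hat m^2$. The weights are unchanged, so $F_3(m)=F_3(M^2/m)$ under (a) or (b). For the top quark, which is coloured, only the statement about the three-body peak applies.

## 3 Mass Extraction with the Axis EWOC

For a perfectly contained and uncontaminated decay, the ordinary jet mass would also return $M$. We now show that the axis EWOC retains its accuracy when particles are lost or added.

### 3.1 Reference Momentum and Mass Estimator

From now on $g$ is smooth and vanishes for $|D|>D_0$. A useful example is

$$
g(D,c)=-c\,h(D), \tag{3.1}
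$$

with $h\ge0$ an even bump function. Only particles with $\mu_i\le me^{D_0/2}$ then contribute to $F(m)$. Near the peak they lie in the core of the jet, so the jet boundary matters only through the reference momentum.

To construct that momentum, we first find a seed jet with any algorithm. We require only that it carry at least half of the plus momentum of the resonance. Define the three-component vectors $v_l=(\mathbf p_{\perp l},m_l)/p_l^+$ and $v_0=(\mathbf P_{\perp\rm seed},0)/P^+_{\rm seed}$, and set

$$
P_{\rm ref}=\sum_l\omega_l\,p_l,\qquad
\omega_l=\begin{cases}
+1,&|v_l-v_0|\le\tan(R/2),\\
-1,&\tan(R/2)<|v_l-v_0|\le\tan(R'/2),\\
0,&\text{otherwise}.
\end{cases} \tag{3.2}
$$

For massless particles these regions are a cone and a surrounding annulus. The choice $R'=R$ gives a plain cone. The annulus will be used against the UE.

We define the measured mass $\hat M$ as the position of the maximum of $F$ after smoothing in $\ln m^2$ with a smooth, even kernel of compact support. Such smoothing preserves eq. (2.6).

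### 3.2 Finite Jet Radius

Fix $\hat n$ and the true resonance momentum $P$, and let

$$
\kappa=\frac{P^+\tan(R/2)}{M}\simeq\frac{p_TR}{M},\qquad
S=\frac1{M^2}\int d\ln m^2\;K\Big(\ln\frac{m^2}{M^2}\Big)F(m),
$$

where $K$ is any smooth function of compact support. Write $S_R$ for the value obtained with $P_{\rm ref}$, and $S_\infty$ for that obtained with $P$. We will prove that

$$
\boxed{|S_R-S_\infty|\le C\,\kappa^{-4}}\qquad\text{for }\kappa\ge\kappa_0 . \tag{3.3}
$$

The constants $C$ and $\kappa_0$ depend only on $g$, $K$ and $J$. They are independent of the polarization, the multiplicity, the particle masses and the decay matrix element.

**Changing the reference.** Evaluate eq. (2.2) with the true $P$, and define $\zeta_i=(\mathbf k_i,m_i)/(x_iM)$, so that $|\zeta_i|=\mu_i/M$. Then

$$
S_\infty=\Big\langle\sum_{i,j}x_ix_j\,\Phi(\zeta_i,\zeta_j)\Big\rangle,\qquad
\Phi(\zeta,\zeta')=|\zeta||\zeta'|\,g\,K\big(\ln|\zeta||\zeta'|\big). \tag{3.4}
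$$

The supports of $g$ and $K$ keep $|\zeta|$ and $|\zeta'|$ away from zero and infinity. Hence $\Phi$ is smooth and compactly supported.

The error in the reference momentum is described by

$$
\xi=\sum_l(\omega_l-1)\,x_l,\qquad \mathbf q=\frac1M\sum_l(\omega_l-1)\,\mathbf k_l .
$$

By eq. (2.2), replacing $P$ with $P_{\rm ref}$ acts exactly as

$$
x_i\to\frac{x_i}{1+\xi},\qquad \zeta_i\to(1+\xi)\,\zeta_i-(\mathbf q,0). \tag{3.5}
$$

Since $\sum_ix_i=1$, Taylor's theorem gives, for $|\xi|\le1/2$,

$$
S_R-S_\infty=-\langle\mathbf q\cdot\mathbf G\rangle+O\big(\langle|\xi|+\mathbf q^2\rangle\big),\qquad
\mathbf G=\sum_{i,j}x_ix_j\,(\nabla_\perp+\nabla'_\perp)\Phi(\zeta_i,\zeta_j). \tag{3.6}
$$

**Kinematic bounds.** In terms of $\zeta$, the cone is a ball of radius $\kappa$. Its centre $\mathbf a$ is the $x$-weighted mean of $\zeta_\perp$ over the seed jet. The identity $\sum_lx_l|\zeta_l|^2=1$ and the Cauchy–Schwarz inequality give $|\mathbf a|\le\sqrt2$. For large $\kappa$, every particle with $\omega_l\ne1$ therefore has $|\zeta_l|>\kappa/2$.

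Let $\epsilon_l=E_l/M$ and $\beta_{\parallel l}$ be the energy fraction and the velocity along $\hat n$ in the rest frame. Then

$$
1+\beta_{\parallel l}=\frac{2}{1+|\zeta_l|^2},\qquad
x_l=\frac{2\epsilon_l}{1+|\zeta_l|^2},\qquad
\frac{|\mathbf k_l|}{M}\le\frac{2\epsilon_l}{|\zeta_l|}. \tag{3.7}
$$

Let $\epsilon_{\rm out}\le1$ be the sum of $\epsilon_l$ over particles with $|\zeta_l|>\kappa/2$. In every event,

$$
|\xi|=O(\epsilon_{\rm out}\kappa^{-2}),\qquad |\mathbf q|=O(\epsilon_{\rm out}\kappa^{-1}). \tag{3.8}
$$

**Averaging over orientations.** Fix the rest-frame final state up to an overall rotation $U$. By rotational covariance of the decay amplitude, the density of $U$ relative to the normalized Haar measure is

$$
\varrho(U)=(2J+1)\,{\rm tr}\big[\rho\,\mathcal D^J(U)\,\tau\,\mathcal D^J(U)^\dagger\big]. \tag{3.9}
$$

Here $\rho$ is the spin density matrix, and $\tau$ is a positive matrix of unit trace containing the decay dynamics. Thus $\varrho\le2J+1$. A further rotation through an angle $\alpha$ changes $\varrho$ by at most $2J(2J+1)\alpha$.

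Under the Haar measure, $\beta_{\parallel l}$ is uniform on $[-\beta_l,\beta_l]$, where $\beta_l$ is the particle's speed. Only particles with $\beta_l$ close to one can reach large $|\zeta_l|$. Equation (3.7) then gives

$$
\Pr\big(|\zeta_l|>\kappa/2\big)=O(\kappa^{-2}),\qquad
\Pr\big(\big||\zeta_l|-\kappa'\big|\le\sqrt2\,\big)=O(\kappa^{-3}) \tag{3.10}
$$

for any $\kappa'\ge\kappa$.

The first bound implies $\langle\epsilon_{\rm out}^2\rangle\le\langle\epsilon_{\rm out}\rangle=O(\kappa^{-2})$. By eq. (3.8), the remainder in eq. (3.6) is $O(\kappa^{-4})$.

Centring the cone and annulus at $\mathbf a=0$ changes $\omega_l$ only in the shells covered by the second bound. This changes $\langle\mathbf q\cdot\mathbf G\rangle$ by $O(\kappa^{-1}\kappa^{-3})$. We may therefore take $\omega_l$ to depend on $|\zeta_l|$ alone.

**Cancellation of the recoil.** It remains to bound

$$
\langle\mathbf q\cdot\mathbf G\rangle=\sum_l\int dU\,(\omega_l-1)\,\frac{\mathbf k_l}{M}\cdot\varrho\,\mathbf G . \tag{3.11}
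$$

A contributing particle moves at an angle $\alpha\le2/\kappa$ to $-\hat n$. Rotate the whole event through $2\alpha$, in the plane containing $\hat n$ and this particle, so that the particle moves to the opposite side of $-\hat n$.

This map is an involution. It preserves the Haar measure, because it preserves the solid-angle measure of the particle's direction and acts rigidly on the remaining Euler angle. It reverses $\mathbf k_l$ and preserves $\omega_l$.

The map changes $\varrho\,\mathbf G$ by only $O(\kappa^{-1})$. For $\varrho$ this was shown above. Each term of $\mathbf G$ is $\epsilon_i\epsilon_j$ times a function of two velocities. That function has uniformly bounded derivatives under rotations, since $1+\beta_\parallel$ is bounded below on the support of $\Phi$.

Now average each orientation with its image. Term $l$ of eq. (3.11) is bounded by a factor $\epsilon_l\kappa^{-1}$ from $\mathbf k_l$, a factor $\kappa^{-1}$ from the change in $\varrho\,\mathbf G$, and a probability $\kappa^{-2}$. Summing with $\sum_l\epsilon_l=1$, and averaging over final states, proves eq. (3.3).

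**Consequence for the mass.** Suppose that eq. (2.6) holds and that the stationary point of the smoothed lineshape at $M$ is a non-degenerate maximum (see sec. 3.4). Applying eq. (3.3) to translates of the first two derivatives of the smoothing kernel shows that this maximum persists, at

$$
\hat M=M\,\big[1+O(\kappa^{-4})\big]. \tag{3.12}
$$

This bounds the perturbative and hadronization shifts together. By comparison, an unpolarized decay to massless particles loses a mean rest-frame energy $M/(1+\kappa^2)$ from a centred cone. The ungroomed jet mass thus has $\langle m_J^2\rangle=M^2[1-2\kappa^{-2}+O(\kappa^{-4})]$.

**A model estimate.** The bound does not fix the size of the hadronization shift. To estimate it, we use the standard model in which a dipole emits a transverse momentum $\Lambda$ per unit rapidity [16]. The energy flow at an angle $\psi$ to the quark is then $dE/d\Omega=\Lambda/(2\pi\sin^3\psi)$.

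Let the quark have polar angle $\vartheta$ in the rest frame. Integrating over the lost cap, of half-angle $2/\kappa$, gives $\xi=-2\Lambda/(M\kappa^4\sin^3\vartheta)$. The gradient of the flow across the cap gives $q=-3\xi\cot\vartheta$ in the decay plane. The two quarks sit at $\zeta=\tan(\vartheta/2)$ and $\zeta=-\cot(\vartheta/2)$, so eq. (3.5) yields

$$
\delta m=M(\xi-q\cot\vartheta)=-\frac{2\Lambda\,(1+3\cot^2\vartheta)}{\kappa^4\sin^3\vartheta}. \tag{3.13}
$$

The cuts of ref. [8], $p_T>500$ GeV and $R=0.8$, correspond to $\kappa\gtrsim5$. For $\kappa=5$, $\Lambda=1$ GeV and $|\cos\vartheta|<1/2$, that is $D_0=\ln3$, this estimate gives a shift of 3–10 MeV in magnitude.

### 3.3 The Underlying Event

Now add background particles $b$ to a contained decay, with $\hat n$ along the resonance. We assume that the background is independent of the decay, and that its mean momentum flow is invariant under a rotation by $\pi$ about $\hat n$. A background uniform in rapidity and azimuth has this property in the frame where the jet is central.

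The reference changes as in eq. (3.5), with $\xi=\sum_b\omega_bx_b$ and $\mathbf q=\sum_b\omega_b\mathbf k_b/M$. There are also new signal–background pairs. To first order in the background momenta,

$$
\delta S[K]=2\langle\xi\rangle\,S[K']-\langle\mathbf q\rangle\cdot\langle\mathbf G\rangle
+2\Big\langle\sum_{i,b}x_ix_b\,\Phi(\zeta_i,\zeta_b)\Big\rangle . \tag{3.14}
$$

The first term follows by differentiating $(1+\xi)^{-2}\Phi\big((1+\xi)\zeta,(1+\xi)\zeta'\big)$, in which only the argument of $K$ depends on $\xi$.

The second term vanishes because $\langle\mathbf q\rangle=0$. If $g$ is odd in $c$, as in eq. (3.1), then $\Phi$ changes sign under $\mathbf k_b\to-\mathbf k_b$, and the third term vanishes too. What remains is a rigid translation of the lineshape in $\ln m$:

$$
\frac{\delta\hat M}{M}=\langle\xi\rangle\simeq\frac{\pi\rho_{\rm UE}\,(2R^2-R'^2)}{p_T}. \tag{3.15}
$$

The last form holds at small radii, for a uniform transverse momentum $\rho_{\rm UE}$ per unit area.

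We choose $R'$ so that the annulus and the cone receive the same mean plus momentum from a uniform background, which gives $R'\simeq\sqrt2R$. **The entire lineshape then has no first-order UE correction, whatever the value of $\rho_{\rm UE}$.** Equation (3.3) already includes this annulus.

The annulus is a form of area subtraction [17], which can also be applied to other observables. Here only one number needs subtracting, and there is no subjet clustering for the background to disturb.

Second-order effects remain. Uncorrelated fluctuations with variance $\sigma^2$ per unit area give $\langle\mathbf q^2\rangle\simeq\pi\sigma^2R'^4/(2M^2)$. This is about $4\times10^{-4}$ for $W$ jets with $R=0.8$ and $\sigma=1$ GeV.

### 3.4 Perturbative Results

The symmetry fixes the centre of the lineshape. We now compute its form and give conditions under which the centre is the maximum.

Take an unpolarized decay into massless particles. Let $f(z)$ be its rest-frame EEC, normalized to one, with $z=(1-\cos\theta_{12})/2$. The two-point energy flow is $M^2f(z)/(4\pi)^2$.

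In eq. (2.7), we use $m_\perp=E\,{\rm sech}\,y$ and $d\Omega={\rm sech}^2y\,dy\,d\phi$. We also use $2\cosh y_1\cosh y_2=\cosh Y+\cosh D$ and $dy_1dy_2=\tfrac12dY\,dD$. With $\phi$ the relative azimuth, the exact result is

$$
F=\frac{M^2}{2\pi}\int dD\int_{-\pi}^{\pi}d\phi\;\frac{g(D,\cos\phi)\,f(z)}{(\cosh D+\cosh Y)^3},\qquad
z=\frac{\cosh D-\cos\phi}{\cosh D+\cosh Y}. \tag{3.16}
$$

The axis EWOC thus inherits the NNLO and N$^4$LL accuracy of the $e^+e^-$ EEC [7, 18] without a new loop calculation. Such a transfer was previously available for the angular correlator [4, 5, 7]. The subjet mass peak of ref. [8] was obtained from simulation.

Suppose that $g\ge0$ and that $g$ vanishes near $D=\phi=0$, which removes the contact term. The integrand equals $g\,z^3f(z)/(\cosh D-\cos\phi)^3$, and $z$ decreases with $|Y|$. Therefore, **if $z^3f(z)$ is non-decreasing, $F$ is maximal at $m=M$ and falls monotonically on both sides.**

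At leading order for a vector source [2], and for $0<z<1$,

$$
f(z)=\frac{\alpha_sC_F}{4\pi}\,\frac{3-2z}{(1-z)z^5}\Big[3z(2-3z)+2(3-6z+2z^2)\ln(1-z)\Big]. \tag{3.17}
$$

The bracket has the expansion

$$
\sum_{n\ge4}\frac{2(n-3)(n+2)}{n(n-1)(n-2)}\,z^n ,
$$

and $(3-2z)/(1-z)=3+z+z^2+\cdots$. All coefficients are positive, so the condition holds at this order. Beyond it, the condition can be tested on $e^+e^-$ predictions or data.

Close to the peak, resummation is needed. At leading power as $z\to1$, the EEC factorizes as [19]

$$
f(z)=\frac{M^2}{4}\int_0^\infty db\,b\,J_0\big(bM\sqrt{1-z}\big)\,T(b), \tag{3.18}
$$

where $T$ is the product of hard, jet and soft functions, and $T=1$ at Born level.

For a polarized $W$, the correlator in this limit is multiplied by $2B(\cos\vartheta)$ [7]. Here $B=\frac34\sin^2\vartheta$ for $\lambda=0$, and $B=\frac38(1+\cos^2\vartheta)$ for $\lambda=\pm1$.

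In this region $\cos\vartheta=\tanh(D/2)$ and $1-z=\frac14\sin^2\vartheta\,[Y^2+(\pi-|\phi|)^2]$. The $\phi$ integral follows from $\int_{-\infty}^\infty du\,J_0\big(a\sqrt{Y^2+u^2}\big)=2\cos(aY)/a$, giving

$$
F(m)\simeq\frac{M^3}{4\pi}\int_{-1}^1 d\cos\vartheta\;B\,\sin^3\vartheta\;g(D,-1)\int_0^\infty db\;T(b)\cos\Big(bM\sin\vartheta\,\ln\frac mM\Big). \tag{3.19}
$$

For $T\ge0$ and $g(D,-1)\ge0$, this is maximal at $m=M$ for every polarization. This includes the weight (3.1). The width in $m$ is of the order of the Sudakov transverse momentum divided by $\sin\vartheta$.

As a check, set $T=1$, $g(D,-1)=1$ and $B=1/2$. Equation (3.19) gives $F=\frac13M^2\delta(Y)$, in agreement with the direct two-body weight $2(M/2)^2\langle\sin^2\vartheta\rangle=M^2/3$.

## 4 Discussion and Conclusions

We have shown that a collinear-safe mass EWOC does not need subjets. Referring particle angles to the jet momentum gives a lineshape with an exact inversion symmetry about the resonance mass. The hadronization shifts of the subjet mass EWOC, the EEC and the mMDT mass tend to constants at large boost. Under the conditions of sec. 2.3, the shift of the axis EWOC falls at least as fast as $(M/p_TR)^4$, independently of any hadronization model.

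Several effects lie outside these results.

- **Finite width.** Equation (2.6) holds separately at each decay mass $\sqrt s$. In a bounded window of $t=\ln(s/M^2)$, the Breit–Wigner distribution is an even Lorentzian times $1+O(t)$. For smooth $s$ dependence, the slope of the smoothed lineshape at $m=M$ is odd in $t$ up to $O(t^2)$. Its average is therefore $O(\langle t^2\rangle)=O(\Gamma/M)$. QCD shifts re-enter with this suppression, about 2.6% for the $W$.
- **Flavour breaking.** We have not computed the bracket in eq. (2.9). It is needed for $W$ samples with $\langle Q\lambda\rangle\ne0$.
- **The rest of the event.** Colour reconnection violates the assumption of independent decay. Hard initial-state radiation is not covered by the first-order expansion of sec. 3.3.
- **Experimental effects.** The symmetry uses true particle masses, and a tagger may break it. An error in the jet momentum scale gives the same relative error in $\hat M$. We have not analysed detector smearing.

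A simulation is needed to quantify these effects and to compare statistical precision with the subjet mass EWOC. Since eq. (2.6) constrains the whole lineshape, many of them could also be monitored in data by comparing the two sides of the peak. A natural next step is to apply eq. (2.10) to top quarks, where the coplanar factorization of ref. [20] offers a starting point.
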